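\documentclass[fontsize=11pt, paper=a4, fleqn, numbers=noenddot]{scrartcl}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\setkomafont{sectioning}{\normalcolor\bfseries}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hilb}{\mathscr{H}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\uppar}[1]{^{(#1)}}

\title{A short proof of self-adjointness for Nelson-type Hamiltonians with abstract boundary conditions}
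\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lampart and Schmidt on the self-adjointness and the domain of Nelson-type Hamiltonians. A single argument covers form perturbations and renormalisable models, with any number of particles. Its estimates rest on one auxiliary weight, one convergent integral and the Cauchy--Schwarz inequality. It also applies to a larger range of interactions than the original theorem.
\end{abstract}

\section{Introduction}

In the Nelson model and the Fr\"ohlich polaron, nonrelativistic particles emit and absorb massive scalar bosons. The form factor of this coupling is not square integrable. The creation operator is therefore not densely defined, and the formal Hamiltonian is not a sum of operators on Fock space. Quadratic forms or Nelson's renormalisation~\cite{Ne64} produce a self-adjoint operator, but do not exhibit its domain (see~\cite{GrWu18} for regularity results obtained in this way).

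Lampart and Schmidt~\cite{LaSch19} determined the domain and the action of the Hamiltonian for a large class of such models. They used the interior-boundary conditions of Teufel and Tumulka~\cite{TeTu15}, which had been analysed for fixed sources in~\cite{LSTT18}. Their proof establishes families of bounds that trade regularity against powers of the boson number, and then selects compatible members of these families. Schmidt carried this scheme over to pseudorelativistic particles~\cite{Sch18}. Posilicano~\cite{Po20} gave an abstract version of the construction, whose application to the Nelson model relies on~\cite{LaSch19}. For a single particle there are further proofs. Schmidt~\cite{Sch19} treated possibly massless bosons in three dimensions, under two-sided bounds on the form factor and the dispersion relation. Lampart gave a compact argument for the Nelson model itself at fixed total momentum~\cite{La21}. With a modified domain, he also reached more singular models in which the two dispersion relations have equal growth~\cite{La22}.

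In this article we prove the theorem of~\cite{LaSch19} in its full generality from two estimates with fixed exponents. The estimates involve no case distinctions, no optimisation of parameters and no explicit integration. We use only standard facts of analysis and operator theory.

\subsection{The models}

We consider $M\geq 1$ particles with positions $X=(x_1,\dots,x_M)\in\R^{dM}$, and describe the bosons by their momenta. The Hilbert space and the free operator are
\begin{equation*}
 \hilb=L^2(\R^{dM})\otimes\Gamma(L^2(\R^d))=\bigoplus_{n=0}^\infty\hilb\uppar n,
 \qquad L=-\sum_{i=1}^M\Delta_{x_i}+\ud\Gamma(\omega),
\end{equation*}
where $\Gamma$ denotes the symmetric Fock space and $n$ is the value of the number operator $N=\ud\Gamma(1)$. The formal Hamiltonian is
\begin{equation}\label{eq:formal}
 L+ga^*(V)+ga(V),\qquad V_X(k)=\hat v(k)\sum_{i=1}^M\ue^{-\ui k\cdot x_i}.
\end{equation}
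Here $a(V)$ acts at each $X$ as the annihilation operator of $V_X$, and $g\in\R$. We take $g\neq0$, since otherwise the Hamiltonian is just $L$. We write $\jb k=(1+k^2)^{1/2}$.

\begin{cond}\label{cond}
The functions $\hat v:\R^d\to\mathbb C$ and $\omega:\R^d\to\R_+$ are measurable, $\hat v\notin L^2(\R^d)$, and
\begin{equation*}
 \abs{\hat v(k)}\leq\abs k^{-\alpha},\qquad \omega(k)\geq\jb k^\beta,
\end{equation*}
where $0\leq\alpha<\frac d2$ and $0\leq\beta\leq2$ satisfy
\begin{equation*}
 D:=d-2\alpha-2<\min\big(\beta,\tfrac23\big)=:\delta.
\end{equation*}
\end{cond}

The hypothesis of~\cite[Cond.~1.1]{LaSch19} has the same bounds on $\hat v$ and $\omega$. It requires $d\leq3$ and either $D<0$ or $0\leq D<2\beta^2/(8+\beta^2)$. It implies Condition~\ref{cond}, because
\begin{equation*}
 \frac{2\beta^2}{8+\beta^2}\leq\min\Big(\frac\beta2,\frac23\Big)\qquad\text{for }0\leq\beta\leq2.
\end{equation*}
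In particular, we cover the Fr\"ohlich model ($D=-1$, $\beta=0$), the massive Nelson model ($D=0$, $\beta=1$) and the contact interaction with nonrelativistic bosons in two dimensions ($D=0$, $\beta=2$). For $d=3$ and $\beta=1$ our condition reads $\alpha>\frac16$, while that of~\cite{LaSch19} is $\alpha>\frac7{18}$.

\subsection{The Hamiltonian and its boundary condition}

We recall the objects introduced in~\cite{LaSch19}. The operator $a(V)$ will be seen to map $D(L)$ continuously to $\hilb$, so that $a^*(V)$, like $L$, maps $\hilb$ to the dual space $D(L)'$. Let $L_0$ be the restriction of $L$ to $D(L)\cap\ker a(V)$, and set
\begin{equation*}
 G=-gL^{-1}a^*(V),\qquad E=g^2M\int\frac{\abs{\hat v(k)}^2}{k^2+\omega(k)}\,\ud k\in(0,\infty].
\end{equation*}
To extend $a(V)$ to the range of $G$ one needs an operator $T$ representing $ga(V)G$. If $E<\infty$, then $T$ is this product. If $E=\infty$, it is obtained by formally adding $E$ to the product. The precise formula is~\eqref{eq:T} below.

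\begin{definition}\label{def:A}
On $D(A)=D(L)+G\,D(T)$ the extended annihilation operator is given by
\begin{equation*}
 gA(\phi+G\chi)=ga(V)\phi+T\chi,\qquad\phi\in D(L),\ \chi\in D(T).
\end{equation*}
\end{definition}

The following statement contains the main result of Lampart and Schmidt~\cite[Thm.~1.3]{LaSch19}.

\begin{thm}\label{thm:main}
Assume Condition~\ref{cond}. Then $G$ is bounded, $L_0$ is densely defined and $A$ is well defined. The space
\begin{equation*}
 D(H)=\{\psi\in\hilb:\psi-G\psi\in D(L)\}
\end{equation*}
is contained in $D(L_0^*)\cap D(A)\cap D(N)$, and on this space $H=L_0^*+gA$ is self-adjoint and bounded from below. For $\psi\in D(H)$,
\begin{equation}\label{eq:action}
 H\psi=L\psi+ga^*(V)\psi+gA\psi\qquad\text{in }D(L)'.
\end{equation}
\end{thm}

The same estimates identify $H$ with the renormalised Hamiltonian, as in~\cite[Thm.~1.4]{LaSch19}. An index $\Lambda$ will indicate that $\hat v$ has been set to zero for $\abs k>\Lambda$. With this cutoff, \eqref{eq:formal} defines a self-adjoint operator $H_\Lambda$ on $D(L)$, by the Kato--Rellich theorem.

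\begin{thm}\label{thm:renorm}
Assume Condition~\ref{cond} and $E=\infty$. Then $H$ is the strong resolvent limit of $H_\Lambda+E_\Lambda$ as $\Lambda\to\infty$.
\end{thm}

Following~\cite{LaSch19}, we write $H=(1-G)^*L(1-G)+T$ and regard $T$ as a perturbation. From~\cite{Sch19,La21} we take the idea of inverting $1-G$ on an intermediate space that controls $T$. In those works the space is built from powers of $L$ and $\ud\Gamma(\omega)$. Our simplification comes from using instead the domain of
\begin{equation}\label{eq:W}
 W=(L+1)^{1/3}+F,\qquad F=\ud\Gamma(w),\qquad w(k)=\jb k^\delta.
\end{equation}
Since the fractional power is taken inside $\ud\Gamma$, the emission of a boson increases $F$ by exactly $w(k)$. By conservation of momentum, this increase is controlled by the values of $L^{1/3}$ before and after the emission. As a result, $1-G$ is invertible on $D(W)$ (Section~\ref{sect:domain}). The additivity of $F$ also gives a direct bound on $T$ by a power of $W$ less than one (Section~\ref{sect:T}). The theorems are deduced from these two facts in Sections~\ref{sect:proof} and~\ref{sect:limit}.

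\section{Construction of the Hamiltonian}

We assume Condition~\ref{cond} from now on and work mostly in momentum space. A configuration $z=(P,K)$ consists of the particle momenta $P=(p_1,\dots,p_M)$ and any number $n$ of boson momenta $K=(k_1,\dots,k_n)$. Functions of $z$ are always symmetric in the $k_j$. We identify $\psi\in\hilb$ with the function $\psi(z)=\sqrt{n!}\,\hat\psi\uppar n(P,K)$, so that
\begin{equation*}
 \norm\psi^2=\int\abs{\psi(z)}^2\,\ud z,\qquad\int\ud z:=\sum_{n=0}^\infty\frac1{n!}\int\ud P\,\ud K.
\end{equation*}
Then $L$, $F$ and $W$ are multiplication operators, with $L(z)=P^2+\sum_j\omega(k_j)$ and $F(z)=\sum_jw(k_j)$. Since $1\leq w\leq\omega$,
\begin{equation}\label{eq:order}
 N\leq F\leq L,\qquad N+1\leq W\leq2(L+1).
\end{equation}
We give $D(W)$ the norm $\norm{W\psi}$.

The letters $\xi=(i,k)$ and $\eta=(\ell,q)$ always denote elements of $\{1,\dots,M\}\times\R^d$, and $\int\ud\xi=\sum_i\int\ud k$. If particle $i$ emits a boson of momentum $k$, the configuration $z$ becomes
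\begin{equation*}
 z+\xi:=(P-e_ik,(K,k)),
\end{equation*}
where $e_i$ embeds $\R^d$ as the $i$-th component of $\R^{dM}$. A configuration $z$ with $n$ bosons arises by emission in $Mn$ ways, namely from $\xi=(i,k_j)$ and $y=(P+e_ik_j,\hat K_j)$, where $\hat K_j$ is $K$ without $k_j$. We write $\sum_{y+\xi=z}$ for the sum over these pairs. For non-negative or integrable $f$ we have
\begin{equation}\label{eq:count}
 \int\sum_{y+\xi=z}f(y,\xi)\,\ud z=\iint f(y,\xi)\,\ud\xi\,\ud y,
\end{equation}
because the $n$ values of $j$ contribute equally and $\ud P$ is translation invariant. This is the familiar integral-sum identity of Guichardet's picture of Fock space~\cite{Gu72}. In this notation
\begin{equation}\label{eq:aG}
 a(V)\psi(z)=\int\overline{\hat v(q)}\,\psi(z+\eta)\,\ud\eta,\qquad
 G\psi(z)=-\frac g{L(z)}\sum_{y+\xi=z}\hat v(k)\psi(y).
\end{equation}

Fix $0<\eps\leq\frac12$ with $D<\delta-2\eps$, and set
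\begin{equation*}
 s=2+\delta-2\eps,\qquad m(z,\xi)=\min\big(\jb k,\jb{p_i-k}\big).
\end{equation*}
We will constantly use that
\begin{equation}\label{eq:m}
 1\leq m(z,\xi)^2\leq L(z+\xi),\qquad m(z,\xi)^\delta\leq w(k).
\end{equation}
The only integral we need to estimate is
\begin{equation}\label{eq:J}
 J:=\sup_z\int\frac{\abs{\hat v(k)}^2}{m(z,\xi)^s}\,\ud\xi<\infty.
\end{equation}
To see that it is finite, let $\rho(k)=\abs k^{-2\alpha}\jb k^{-s}$. The integrand is at most $\rho(k)$ if $\abs k\leq\abs{p_i-k}$, and at most $\rho(p_i-k)$ otherwise. The function $\rho$ is integrable because $2\alpha<d<2\alpha+s$.

Below, $C$ denotes constants that depend only on $d,M,g,\alpha,\beta$ and $\eps$.

\subsection{The domain}\label{sect:domain}

Our first estimate says that $G$ is small on sectors with many bosons, in $\hilb$ as well as in $D(W)$.

\begin{lem}\label{lem:G}
On each of the spaces $\hilb$ and $D(W)$, the operator $G$ is bounded and satisfies $\norm{G^j}\leq C^j(j!)^{-\eps/2}$. In particular, $1-G$ has the bounded inverse $\sum_{j\geq0}G^j$ on both. Moreover, $ga(V)=-G^*L$ on $D(L)$.
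\end{lem}

\begin{proof}
Define $B$ like $G$, with $\abs{\hat v}$ in place of $-g\hat v$. Then $\abs{G\psi}\leq\abs gB\abs\psi$, so it is enough to estimate $B$ on non-negative functions.

Let $0\leq\psi\in\hilb\uppar n$. The sum defining $B\psi(z)$ has $M(n+1)$ terms, and $\sum_{y+\xi=z}w(k)=MF(z)\leq ML(z)$. The Cauchy--Schwarz inequality, with and without the weight $w$, gives
\begin{align*}
 \big(B\psi(z)\big)^2&\leq M\sum_{y+\xi=z}\frac{\abs{\hat v(k)}^2\psi(y)^2}{w(k)L(z)},\\
 \big(L^{1/3}B\psi(z)\big)^2&\leq M(n+1)\sum_{y+\xi=z}\frac{\abs{\hat v(k)}^2\psi(y)^2}{L(z)^{4/3}}.
\end{align*}
By~\eqref{eq:m} and $L(z)\geq n+1$, the first denominator is at least $(n+1)^\eps m(y,\xi)^s$. The second is at least $m(y,\xi)^s$, since $s\leq\frac83$. Integrating with~\eqref{eq:count} and~\eqref{eq:J}, we find
\begin{equation}\label{eq:B}
 \norm{B\psi}^2\leq MJ(n+1)^{-\eps}\norm\psi^2,\qquad
 \norm{L^{1/3}B\psi}^2\leq MJ(n+1)\norm\psi^2.
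\end{equation}

Now let $p_i$ be the momentum of particle $i$ in $y$. From $\jb k\leq\abs{p_i}+\jb{p_i-k}$ and $\delta\leq\frac23$ we get $w(k)\leq L(y)^{1/3}+L(y+\xi)^{1/3}$. Since $L(y+\xi)\geq1$, it follows that
\begin{equation*}
 W(y+\xi)=(L(y+\xi)+1)^{1/3}+F(y)+w(k)\leq W(y)+3L(y+\xi)^{1/3}.
\end{equation*}
Hence $WB\psi\leq BW\psi+3L^{1/3}B\psi$ pointwise. If $\psi\in D(W)$, then $(n+1)\norm\psi\leq\norm{W\psi}$, and~\eqref{eq:B} yields
\begin{equation*}
 \norm{WB\psi}\leq4\sqrt{MJ}\,(n+1)^{-\eps/2}\norm{W\psi}.
\end{equation*}
In both spaces, $G$ thus maps the $n$-th sector to the next with norm at most $C(n+1)^{-\eps/2}$. The sectors are orthogonal, so the bound on $G^j$ follows.

Finally, for $\chi\in\hilb$ and $\phi\in D(L)$, Equation~\eqref{eq:count} gives $\langle G\chi,L\phi\rangle=-g\langle\chi,a(V)\phi\rangle$. The integrals converge absolutely, because $\langle B\abs\chi,L\abs\phi\rangle\leq C\norm\chi\norm{L\phi}$.
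\end{proof}

The next lemma serves to make $L_0^*$ and $A$ well defined. It is the only step that uses $\hat v\notin L^2$. For the kernel we adapt~\cite[Lem.~2.2]{LaSch19}, with tensor powers in place of coherent states.

\begin{lem}\label{lem:dense}
The kernel and the range of $a(V):D(L)\to\hilb$ are dense in $\hilb$.
\end{lem}

\begin{proof}
We use the position representation for the particles. Let $\mathscr D_R\subset L^2(\R^d)$ consist of the functions that vanish where $k^2+\omega(k)>R$. The union $\mathscr D=\bigcup_{R\in\N}\mathscr D_R$ is dense, and for $f\in\mathscr D$ the number $c_X(f)=\int\overline{V_X}f\,\ud k$ depends smoothly on $X$. For $u\in C_c^\infty(\R^{dM})$, $f,h\in\mathscr D$ and $n\geq0$, the vectors
\begin{equation*}
 u(X)\big(c_X(h)f-c_X(f)h\big)^{\otimes n}\qquad\text{and}\qquad u(X)f^{\otimes(n+1)}
\end{equation*}
therefore belong to $D(L)$. The operator $a(V)$ maps the first to zero and the second to $\sqrt{n+1}\,u(X)c_X(f)f^{\otimes n}$. If $\chi$ is orthogonal to the kernel, respectively the range, then for almost every $X$
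\begin{equation}\label{eq:orth}
 \big\langle\chi\uppar n(X),(c_X(h)f-c_X(f)h)^{\otimes n}\big\rangle=0,
 \quad\text{resp.}\quad
 c_X(f)\big\langle\chi\uppar n(X),f^{\otimes n}\big\rangle=0.
\end{equation}
The exceptional null set can be chosen independently of $f$ and $h$, since these expressions are continuous in $f,h$ on each of the separable spaces $\mathscr D_R$.

For almost every $X$ we also have $V_X\notin L^2$, by Lemma~\ref{lem:V}. Then $c_X$ is unbounded on $\mathscr D$, so there are $h_j\in\mathscr D$ with $c_X(h_j)=1$ and $\norm{h_j}\to0$. In the first equation of~\eqref{eq:orth} take $h=h_j$, and in the second replace $f$ by $f+(1-c_X(f))h_j$. In both cases the limit $j\to\infty$ gives $\langle\chi\uppar n(X),f^{\otimes n}\rangle=0$ for all $f\in\mathscr D$. These tensor powers span a dense subspace of the $n$-boson space, so $\chi=0$.
\end{proof}

Thus $L_0^*$ exists and extends $L$. Since $G^*L_0=0$ by Lemma~\ref{lem:G}, the range of $G$ lies in $D(L_0^*)$ and
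\begin{equation}\label{eq:ker}
 L_0^*G=0.
\end{equation}
If $G\chi\in D(L)$, this gives $LG\chi=0$ and hence $G\chi=0$. Then $\chi$ is orthogonal to the range of $ga(V)=-G^*L$, so $\chi=0$. The decomposition in Definition~\ref{def:A} is therefore unique.

\subsection{The extension of the annihilation operator}\label{sect:T}

Inserting the formulas~\eqref{eq:aG} into $ga(V)G\psi$ produces three kinds of terms. The boson created by $G$ may be absorbed by the particle that emitted it, or by another particle, or a different boson may be absorbed. After a subtraction in the first term, and up to the factor $-g^2$, they are
\begin{align*}
 I\psi(z)&=\psi(z)\int\abs{\hat v(q)}^2\Big(\frac1{L(z+\eta)}-\frac1{q^2+\omega(q)}\Big)\ud\eta,\\
 \theta\psi(z)&=\sum_{\ell=1}^M\sum_{i\neq\ell}\int\frac{\abs{\hat v(q)}^2\,\psi(P+(e_i-e_\ell)q,K)}{L(z+(\ell,q))}\,\ud q,\\
 \tau\psi(z)&=\sum_{y+\xi=z}\int\frac{\hat v(k)\overline{\hat v(q)}\,\psi(y+\eta)}{L(z+\eta)}\,\ud\eta.
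\end{align*}
Let $D(T)$ be the space of all $\psi\in\hilb$ for which these expressions converge absolutely almost everywhere and define elements of $\hilb$. We set
\begin{equation}\label{eq:T}
 S=-g^2(I+\theta+\tau),\qquad
 T=\begin{cases}S-E&\text{if }E<\infty,\\ S&\text{if }E=\infty.\end{cases}
\end{equation}
For $E<\infty$ the constant undoes the subtraction in $I$, so that $T=ga(V)G$, as in~\cite[Sect.~2.2]{LaSch19}. For $E=\infty$, the operators $-g^2I$ and $-g^2(\theta+\tau)$ are the diagonal and off-diagonal parts of $T$ in~\cite[Sect.~3.2]{LaSch19}. There the same integrals are considered on various auxiliary domains. The operator $H$ does not depend on this choice, as it only involves their values on $D(H)$.

\begin{lem}\label{lem:T}
The space $D(W)$ is contained in $D(T)$. On $D(W)$ the operators $S$ and $T$ are symmetric, and $\norm{S\psi}\leq C\norm{W^{1-\eps}\psi}$.
\end{lem}

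\begin{proof}
We treat $I$, $\theta$ and $\tau$ in turn. All integrands are estimated in absolute value, so the bounds also prove absolute convergence. Let $\psi\in D(W)$ and $\phi\in\hilb$. With $\gamma=\frac23(1-\eps)$ we have
\begin{equation*}
 s\leq2+\gamma,\qquad(L+1)^{\gamma/2}\leq W^{1-\eps}.
\end{equation*}

\emph{The term $I$.} The numbers $t_1=L(z+\eta)^{1/2}$ and $t_2=(q^2+\omega(q))^{1/2}$ are the Euclidean lengths of the vectors
\begin{equation*}
 \Big(P-e_\ell q,\ \big(\textstyle\sum_j\omega(k_j)\big)^{1/2},\ \omega(q)^{1/2}\Big)
 \qquad\text{and}\qquad
 \Big(-e_\ell q,\ 0,\ \omega(q)^{1/2}\Big).
\end{equation*}
Hence $\abs{t_1-t_2}\leq L(z)^{1/2}$. Both numbers are at least $m=m(z,\eta)$, so
\begin{equation*}
 \Big\lvert\frac1{t_1^2}-\frac1{t_2^2}\Big\rvert
 \leq\frac2{m^2}\min\Big(1,\frac{\abs{t_1-t_2}}m\Big)
 \leq\frac{2L(z)^{\gamma/2}}{m^{2+\gamma}}
 \leq\frac{2W(z)^{1-\eps}}{m^s}.
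\end{equation*}
By~\eqref{eq:J}, $I$ is multiplication by a real function of modulus at most $2JW^{1-\eps}$.

\emph{The term $\theta$.} Fix $i\neq\ell$ and call the corresponding summand $\theta_{i\ell}$. Put
\begin{equation*}
 z'=(P+(e_i-e_\ell)q,K),\qquad\eta=(\ell,q),\qquad\eta'=(i,q).
\end{equation*}
Then $z+\eta=z'+\eta'$, and for fixed $q$ the map $z\mapsto z'$ preserves the measure. Both $m=m(z,\eta)$ and $m'=m(z',\eta')$ are at most $L(z+\eta)^{1/2}$. Also $m^2\leq L(z')+1$, because $p_\ell-q$ is the momentum of particle $\ell$ in $z'$. Consequently,
\begin{equation*}
 \frac1{L(z+\eta)}\leq\frac{m^\gamma}{(mm')^{1+\gamma/2}}\leq\frac{W(z')^{1-\eps}}{(mm')^{s/2}}.
\end{equation*}
The Cauchy--Schwarz inequality and~\eqref{eq:J} now give
\begin{equation*}
 \abs{\langle\phi,\theta_{i\ell}\psi\rangle}
 \leq\iint\frac{\abs{\hat v(q)\phi(z)}}{m^{s/2}}\,
 \frac{\abs{\hat v(q)(W^{1-\eps}\psi)(z')}}{(m')^{s/2}}\,\ud q\,\ud z
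 \leq J\norm\phi\norm{W^{1-\eps}\psi}.
\end{equation*}
For $\phi\in D(W)$, the substitution $z\mapsto z'$ shows that $\langle\phi,\theta_{i\ell}\psi\rangle=\langle\theta_{\ell i}\phi,\psi\rangle$. Thus $\theta$ is symmetric.

\emph{The term $\tau$.} By~\eqref{eq:count},
\begin{equation}\label{eq:tau}
 \langle\phi,\tau\psi\rangle=\iiint
 \frac{\hat v(k)\overline{\phi(y+\xi)}\ \overline{\hat v(q)}\psi(y+\eta)}{L(y+\xi+\eta)}\,\ud\eta\,\ud\xi\,\ud y.
\end{equation}
Exchanging $\xi$ and $\eta$ shows that this form is symmetric, so it remains to bound it. Write
\begin{equation*}
 \lambda=L(y+\xi+\eta),\quad m=m(y+\xi,\eta),\quad m'=m(y+\eta,\xi),\quad\mu=\min(m,m')^\delta.
\end{equation*}
Since $\delta\leq\frac s2$ and $s-\delta=2-2\eps$, we obtain from~\eqref{eq:m} that
\begin{equation}\label{eq:mm}
 (mm')^{s/2}\leq\mu\max(m,m')^{s-\delta}\leq\mu\lambda^{1-\eps}.
\end{equation}
Let $r(y,\xi)=w(k)/F(y+\xi)$ be the share of the new boson in $F$. We have $\mu\leq\min(w(k),w(q))$, and $t\mapsto t/(F(y)+t)$ is non-decreasing for $t>0$. Therefore
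\begin{equation}\label{eq:r}
 \min\big(r(y,\xi),r(y,\eta)\big)\geq\frac\mu{F(y)+\mu}\geq\frac\mu{F(y+\eta)}.
\end{equation}
Combining~\eqref{eq:mm}, the inequality $\lambda\geq F(y+\eta)$ and~\eqref{eq:r}, we arrive at
\begin{equation*}
 \frac1\lambda\leq\frac{\mu\,F(y+\eta)^{-\eps}}{(mm')^{s/2}}
 \leq\Big(\frac{r(y,\xi)}{m^s}\Big)^{1/2}\Big(\frac{r(y,\eta)}{(m')^s}\Big)^{1/2}F(y+\eta)^{1-\eps}.
\end{equation*}
We insert this into~\eqref{eq:tau} and apply the Cauchy--Schwarz inequality, grouping $\hat v(q)$ with $\phi$ and $\hat v(k)$ with $\psi$. By~\eqref{eq:J} and~\eqref{eq:count}, the square of the first factor is
\begin{align*}
 \iiint\abs{\phi(y+\xi)}^2\,r(y,\xi)\,\frac{\abs{\hat v(q)}^2}{m(y+\xi,\eta)^s}\,\ud\eta\,\ud\xi\,\ud y
 &\leq J\int\abs{\phi(z)}^2\sum_{y+\xi=z}\frac{w(k)}{F(z)}\,\ud z\\
 &\leq MJ\norm\phi^2.
\end{align*}
The second factor is the same expression with $F^{1-\eps}\psi$ in place of $\phi$. Hence $\norm{\tau\psi}\leq MJ\norm{F^{1-\eps}\psi}$, which completes the proof as $F\leq W$.
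\end{proof}

\begin{rem}
Weighted Cauchy--Schwarz inequalities that avoid a loss in the boson number were used by Moser and Seiringer~\cite{MoSe17} for point interactions, and adapted to the present setting in~\cite[Prop.~3.1, Lem.~3.8]{LaSch19}. There the weight is a power of $\omega$, and its sum over the bosons is estimated by powers of $N$ and $L$. The resulting exponents have to be reconciled in~\cite[Lem.~3.10]{LaSch19}, which is the source of the restriction $D<2\beta^2/(8+\beta^2)$. Here the sum of the weights is $F$ itself, so that step disappears.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

The assertions on $G$, $L_0$ and $A$ were proved in Section~\ref{sect:domain}. Since $1-G$ is bounded with bounded inverse, the operator
\begin{equation*}
 H_0=(1-G)^*L(1-G)
\end{equation*}
is self-adjoint and non-negative on $(1-G)^{-1}D(L)=D(H)$.

Let $\psi\in D(H)$ and $\phi=(1-G)\psi$. By~\eqref{eq:order} we have $\phi\in D(L)\subset D(W)$. Lemma~\ref{lem:G} then shows that $\psi=\sum_jG^j\phi\in D(W)$, and that
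\begin{equation}\label{eq:WH}
 \norm{W\psi}\leq C\norm{(L+1)\phi}\leq C\big(\norm{H_0\psi}+\norm\psi\big),
\end{equation}
where we used $L\phi=(1-G^*)^{-1}H_0\psi$. In particular $\psi\in D(N)\cap D(T)$, so $\psi=\phi+G\psi$ lies in $D(L_0^*)\cap D(A)$. By~\eqref{eq:ker} and $ga(V)\phi=-G^*L\phi$,
\begin{equation}\label{eq:H}
 H\psi=L\phi+ga(V)\phi+T\psi=H_0\psi+T\psi.
\end{equation}
For every $t>0$ there is a $C_t$ with $W^{1-\eps}\leq tW+C_t$. As $T-S$ is a real constant, Lemma~\ref{lem:T} and~\eqref{eq:WH} show that $T$ is symmetric on $D(H)$ and infinitesimally $H_0$-bounded. By the Kato--Rellich theorem, $H$ is self-adjoint and bounded from below.

Finally, for $\chi\in D(L)$,
\begin{equation*}
 \langle\chi,L_0^*\psi\rangle=\langle L\chi,(1-G)\psi\rangle=\langle L\chi,\psi\rangle+g\langle a(V)\chi,\psi\rangle.
\end{equation*}
This means that $L_0^*\psi=L\psi+ga^*(V)\psi$ in $D(L)'$, and~\eqref{eq:action} follows.\qed

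\subsection{Proof of Theorem~\ref{thm:renorm}}\label{sect:limit}

Lemmas~\ref{lem:G} and~\ref{lem:T} do not use $\hat v\notin L^2$, so they hold with a cutoff, uniformly in $\Lambda$. Their proofs bound the absolute values of all integrands. By dominated convergence we therefore have the strong limits $G_\Lambda\to G$ on $D(W)$, $S_\Lambda\to S$ from $D(W)$ to $\hilb$, and $a(V_\Lambda)\to a(V)$ from $D(L)$ to $\hilb$.

Let $\psi\in D(H)$, $\phi=(1-G)\psi$ and $\psi_\Lambda=\sum_jG_\Lambda^j\phi$. The series converges in $D(W)$ uniformly in $\Lambda$, so $\psi_\Lambda\to\psi$ in $D(W)$. Since $\psi_\Lambda\in D(N)$ and $\hat v_\Lambda\in L^2$, we have $LG_\Lambda\psi_\Lambda=-ga^*(V_\Lambda)\psi_\Lambda\in\hilb$. Thus $\psi_\Lambda=\phi+G_\Lambda\psi_\Lambda\in D(L)$. Using $ga(V_\Lambda)G_\Lambda=S_\Lambda-E_\Lambda$ and~\eqref{eq:H} with $T=S$, we find
\begin{equation*}
 (H_\Lambda+E_\Lambda)\psi_\Lambda=L\phi+ga(V_\Lambda)\phi+S_\Lambda\psi_\Lambda\longrightarrow H\psi.
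\end{equation*}
It follows that
\begin{equation*}
 \norm{(H_\Lambda+E_\Lambda\pm\ui)^{-1}(H\pm\ui)\psi-\psi_\Lambda}
 \leq\norm{(H\pm\ui)\psi-(H_\Lambda+E_\Lambda\pm\ui)\psi_\Lambda}\longrightarrow0.
\end{equation*}
Since $\psi_\Lambda\to\psi$ and $H\pm\ui$ maps $D(H)$ onto $\hilb$, the resolvents converge strongly.\qed

\appendix
\section{Appendix}

The following fact corresponds to~\cite[Lem.~A.1]{LaSch19}. We derive it from the Riemann--Lebesgue lemma.

\begin{lem}\label{lem:V}
Under Condition~\ref{cond}, $V_X\notin L^2(\R^d)$ for almost every $X\in\R^{dM}$.
\end{lem}

\begin{proof}
Otherwise $\norm{V_X}_{L^2}$ is bounded on a set $U$ of finite, positive measure, and
\begin{equation*}
 \int\abs{\hat v(k)}^2\bigg(\sum_{i,\ell=1}^M\int_U\ue^{\ui k\cdot(x_\ell-x_i)}\,\ud X\bigg)\ud k=\int_U\norm{V_X}_{L^2}^2\,\ud X<\infty.
\end{equation*}
The bracket is non-negative and tends to $M\abs U>0$ as $\abs k\to\infty$. So $\hat v$ is square integrable outside some ball. It is also square integrable inside, since $2\alpha<d$. This contradicts $\hat v\notin L^2$.
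\end{proof}

\end{document}
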